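\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\LLL{{\mathcal L}}
\def\Jconn{{\mathcal J_{\mathrm{conn}}}}
\def\xx{{\mathbf x}}
\def\yy{{\mathbf y}}
\def\maj{\mathrm{maj}}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\vskip.08in\noindent{\sf #1}}

\begin{document}

\title{Factoring $P$-partition generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factor the multivariate generating function for $P$-partitions into irreducibles, for every finite poset $P$. This extends the hook formula of F\'eray and Reiner for forests with duplications, exhibits new hook factors, and shows that there are no others.
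\end{abstract}

\maketitle

\section{Introduction}

This paper determines how Stanley's generating function for $P$-partitions factors, with no hypothesis on the poset $P$. F\'eray and Reiner \cite{FR} found that it splits into binomials when $P$ is a forest with duplications, and deduced a hook formula counting linear extensions. Their binomials turn out to belong to a larger family. What remains after removing this family is a product of irreducible polynomials, indexed by certain order ideals. We first recall what was known, then state the factorization and its consequences for linear extensions.

\subsection{Known factorizations}
Let $P$ be a poset on $\{1,\ldots,n\}$. Here a {\it $P$-partition} is a weakly order-reversing map $f:P\to\NN$, and
$$
F_P(\xx):=\sum_f \xx^f=\sum_f x_1^{f(1)}\cdots x_n^{f(n)}.
$$
Let $\Jconn(P)$ be the set of nonempty order ideals with connected Hasse diagram, and put $\xx^J:=\prod_{p\in J}x_p$. By \cite[Corollary 5.3]{FR},
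$$
F_P(\xx)=H_P(\xx)\Big/\prod_{J\in\Jconn(P)}(1-\xx^J)
$$
for a polynomial $H_P$ in $\ZZ[\xx]$.

Say that two connected ideals {\it cross} if they are neither disjoint nor nested. The {\it forests with duplications} of \cite{FR} are built from one-element posets by disjoint union, hanging, and duplication of a hanger. They are exactly the posets in which each connected ideal crosses at most one other; see \cite[Theorem 1.3]{FR} and Davis \cite{Davis}. For these posets, \cite[Theorem 4.2]{FR} says that
\begin{equation}\label{FR-formula}
H_P(\xx)=\prod_{\{J,K\}\text{ crossing}}(1-\xx^J\xx^K),
\end{equation}
and the $q$-hook formula \cite[Theorem 1.1]{FR} follows by setting all $x_i=q$.

The closest later work is that of Zhou \cite{Zhou}. For any $P$, he writes $F_P$ as a product over the components of the graph of crossing pairs, each factor being a sum over maximum independent sets. This leaves open whether the factors split further. Other product formulas, for $d$-complete posets (Peterson and Proctor; see \cite{NO}) and for leaf posets \cite{IT}, concern specializations of $F_P$ in which variables are identified.

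\subsection{Blocks}
Call a connected ideal $U$ {\it hanging} if each element outside $U$ lies above all of $U$ or above none of it. A {\it block} is a hanging ideal with at least two maximal elements. The {\it core} $\bar U$ of a block is obtained from $U$ by collapsing to a point each maximal hanging ideal $X\subsetneq U$. That point carries the variable $\xx^X$.

Let $U$ be a block with maximal elements $a_1,\ldots,a_k$, and put
$$
B_U:=P_{\le a_1}\cap\cdots\cap P_{\le a_k},\qquad D_j:=P_{\le a_j}\setminus B_U.
$$
Say that $U$ is {\it $k$-fold} if the $D_j$ are pairwise disjoint, and $a_j$ is the only element of $D_j$ lying above an element of $B_U$. Call $U$ {\it even} if it is $k$-fold with $k$ even. Duplicating a hanger creates a $2$-fold block, and replacing it by $k$ copies creates a $k$-fold block.

\subsection{The complete factorization}
For a block $U$, define
$$
M_U:=\begin{cases}
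H_{\bar U}/(1-\xx^U\xx^{B_U})&\text{if $U$ is even},\\
H_{\bar U}&\text{otherwise}.
\end{cases}
$$

\begin{theorem}\label{main}
For any poset $P$ on $\{1,\ldots,n\}$,
\begin{equation}\label{main-formula}
F_P(\xx)=\prod_{U\text{ even}}(1-\xx^U\xx^{B_U})\cdot
\prod_{U\text{ not $2$-fold}}M_U(\xx)\Bigg/\prod_{J\in\Jconn(P)}(1-\xx^J),
\end{equation}
where $U$ runs through the blocks of $P$. Each $M_U$ appearing here lies in $\ZZ[\xx]$, is irreducible over $\CC$, and vanishes to some order $d_U\ge2$ at $(1,\ldots,1)$. The factors displayed are pairwise non-proportional, so \eqref{main-formula} is the factorization of $F_P$ into irreducibles, in lowest terms.
\end{theorem}

Since $d_U\ge 2$, no $M_U$ is a binomial. The forests with duplications are the posets whose blocks are all $2$-fold, and for them \eqref{main-formula} is \eqref{FR-formula}. The splitting of $H_P$ into the $H_{\bar U}$ is Zhou's theorem in different language. The new assertions are that each $k$-fold block with $k=4,6,8,\ldots$ releases one more binomial, and that nothing else ever splits off.

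\vskip.1in\noindent
{\bf Example.} The poset with relations $1<2<3$ and $1<4$ is its own core, and is not $2$-fold. Its numerator is therefore irreducible:
$$
H_P=1-x_1^2x_2x_4-x_1^2x_2x_3x_4-x_1^2x_2^2x_3x_4+x_1^3x_2^2x_3x_4+x_1^3x_2^2x_3x_4^2.
$$

\subsection{Counting linear extensions}
Let $\LLL(P)$ be the set of linear extensions of $P$. When $P$ is naturally labelled, Stanley's theory \cite[\S3.15]{EC1} gives
\begin{equation}\label{maj}
W_P(q):=\sum_{w\in\LLL(P)}q^{\maj(w)}=(1-q)\cdots(1-q^n)\,F_P(q,\ldots,q).
\end{equation}
Put $[m]_q:=(1-q^m)/(1-q)$ and $[n]!_q:=[1]_q\cdots[n]_q$. Let $m_U(q)$ be the polynomial $M_U(q,\ldots,q)/(1-q)^{d_U}$.

\begin{corollary}\label{q-formula}
For any naturally labelled poset $P$ on $\{1,\ldots,n\}$,
$$
W_P(q)=[n]!_q\cdot\prod_{U\text{ even}}\big[\,|U|+|B_U|\,\big]_q\cdot
\prod_{U\text{ not $2$-fold}}m_U(q)\Bigg/\prod_{J\in\Jconn(P)}\big[\,|J|\,\big]_q.
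$$
\end{corollary}

\noindent
{\bf Example.} The poset with relations $1<2,3,4,5$ is a $4$-fold block with hook factor $[6]_q$. Every $|J|$ is at most $5$, so the factor $1-q+q^2$ of $[6]_q$ survives:
$$
W_P(q)=(1+q)(1-q+q^2)(1+3q^2+4q^3+3q^4+q^6).
$$
For posets of this shape, with one element below an antichain, such a factor also follows from a divisibility of $q$-Eulerian polynomials due to Han, Jouhet and Zeng \cite{HJZ}.
\vskip.1in

Theorem~\ref{main} also supplies converses to the formulas of F\'eray and Reiner.

\begin{corollary}\label{converse}
The following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is a forest with duplications.
\item[(ii)] Every block of $P$ is $2$-fold.
\item[(iii)] $F_P$ is a quotient of products of binomials $1-\xx^\alpha$.
\item[(iv)] For every poset $P'$ obtained by hanging a (possibly empty) chain below each element of $P$, all zeros of $W_{P'}(q)$ lie on the unit circle.
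\end{enumerate}
\end{corollary}

\subsection{The lowest-order term}
We deduce Theorem~\ref{main} from a stronger statement about a function studied by Boussicault, F\'eray, Lascoux and Reiner \cite{BFLR}. Write $y_A:=\sum_{p\in A}y_p$, and define $\Phi_P$ and $N_P$ by
$$
\Phi_P(\yy):=\sum_{w\in\LLL(P)}\prod_{i=1}^n\frac1{y_{w(1)}+\cdots+y_{w(i)}}
=N_P(\yy)\Big/\prod_{J\in\Jconn(P)}y_J.
$$
By \cite[\S\S2--3]{BFLR}, $\Phi_P$ is the Laplace transform of the cone of real $P$-partitions, and $N_P$ is the lowest homogeneous component of $H_P(e^{-y_1},\ldots,e^{-y_n})$. Its degree is $|\Jconn(P)|-n$, the number of nonprincipal connected ideals.

\begin{theorem}\label{leading}
For any poset $P$ one has $N_P=\prod_UN_{\bar U}$, where $U$ runs through the blocks. Over $\CC$, the polynomial $N_{\bar U}$ is
\begin{enumerate}
\item[(i)] equal to $y_U+y_{B_U}$, if $U$ is $2$-fold;
\item[(ii)] $y_U+y_{B_U}$ times an irreducible of degree at least $2$, if $U$ is even but not $2$-fold;
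\item[(iii)] irreducible of degree at least $2$, if $U$ is not even.
\end{enumerate}
\end{theorem}

In geometric terms $N_P$ is the adjoint polynomial of a cone. We borrow from Kohn and Ranestad \cite{KR} the idea of studying an adjoint through the linear spaces on which it vanishes.

Sections~\ref{blocks-section} and \ref{tools-section} set up an induction, in which each crossing pair is assigned to one irreducible factor of $N_P$. Section~\ref{linear-section} finds the linear factors. Section~\ref{simple-section} shows that, within a block, all {\it simple} pairs are assigned to the same factor, and Section~\ref{avoid-section} shows that every nonlinear factor receives a simple pair. The proofs are completed in Sections~\ref{leading-section} and \ref{main-section}, and Section~\ref{questions-section} poses two problems.

\section{Hanging ideals and blocks}\label{blocks-section}

An {\it edge} of $P$ is a covering relation $p\lessdot p'$. It {\it leaves} a set that contains $p$ but not $p'$. We write $A-p$ for $A\setminus\{p\}$ and $\chi_A$ for the indicator function of $A$. For $g:P\to\CC$ put $y_g:=\sum_pg(p)y_p$.

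A connected ideal $U$ is hanging if and only if it crosses no connected ideal. Indeed, if $v\notin U$ lies above part but not all of $U$, then $P_{\le v}$ crosses $U$. Conversely, a connected ideal that crosses $U$ contains an edge leaving $U$, whose upper end is such a $v$. In particular, hanging ideals are pairwise nested or disjoint.

\begin{definition}
Call $P$ {\it prime} if it is connected, has at least two maximal elements, and has no hanging ideal $U$ with $1<|U|<|P|$. A crossing pair $\{J,K\}$ {\it belongs to} the smallest hanging ideal containing $J\cup K$.
\end{definition}

\begin{proposition}[cf. \cite{Zhou}]\label{block-product}
One has $H_P=\prod_UH_{\bar U}$ and $N_P=\prod_UN_{\bar U}$, and every core $\bar U$ is prime. Each crossing pair belongs to a block $U$, and is a crossing pair of $\bar U$.
\end{proposition}

\begin{proof}
Induct on $n$. If $P$ is prime, there is nothing to prove. If $P$ is disconnected, then $F_P$ is the product over its components. If $P$ has a greatest element $a$, then $F_P=F_{P-a}/(1-\xx^P)$, and deleting $a$ changes neither $H_P$ nor the blocks.

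Otherwise $P$ has a hanging ideal $X$ with $1<|X|<n$. Let $P'$ be obtained by collapsing $X$ to a point. A $P$-partition $f$ amounts to a $P'$-partition, with value $\min f|_X$ at that point, together with an $X$-partition of minimum zero. Hence $F_P=F_{P'}\cdot(1-\xx^X)F_X$. The connected ideals of $P$ are those of $X$ and those of $P'$, with $X$ common to both lists, and no crossing occurs between the lists. Thus $H_P=H_XH_{P'}$, and the blocks, cores and crossing pairs of $P$ are those of $X$ and of $P'$. The formula for $N_P$ follows on taking lowest components.
\end{proof}

In a $k$-fold block $U$, the components of $U\setminus\{a_1,\ldots,a_k\}$ are hanging. So $U$ is $k$-fold exactly when $\bar U$ is, and then each nonmaximal element of $\bar U$ is minimal and lies below one or all of the $a_j$. For $S\subseteq\{1,\ldots,k\}$ put
$$
J_S:=B_U\cup\bigcup_{j\in S}D_j.
$$

\begin{proposition}\label{k-fold}
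If $U$ is a $k$-fold block, then
$$
H_{\bar U}=\frac{\prod_S(1-\xx^{J_S})}{\xx^{B_U}\prod_j(1-\xx^{D_j})}\sum_S\frac{(-1)^{|S|}}{1-\xx^{J_S}},
\qquad
N_{\bar U}=\frac{\prod_Sy_{J_S}}{\prod_jy_{D_j}}\sum_S\frac{(-1)^{|S|}}{y_{J_S}}.
$$
For $k$ even, $1-\xx^U\xx^{B_U}$ divides $H_{\bar U}$ and $y_U+y_{B_U}$ divides $N_{\bar U}$, with equality when $k=2$. For $k$ odd, $y_U+y_{B_U}$ does not divide $N_{\bar U}$.
\end{proposition}

\begin{proof}
We may assume $P=U=\bar U$. The connected ideals are the minimal elements $\ell$ and the $J_S$ with $S\ne\varnothing$. Put $s=\xx^{B_U}$ and $u_j=\xx^{D_j}$. Summing first over the values at the minimal elements gives
$$
F_P\prod_\ell(1-x_\ell)=\sum_{t\in\NN^k}s^{\max t}\prod_ju_j^{t_j}
=(1-s)\sum_{m\ge0}s^{m-1}\prod_j\frac{1-u_j^m}{1-u_j}.
$$
Expanding the last product gives the formula for $H_{\bar U}$, and that for $N_{\bar U}$ follows. The case $k=2$ is a direct simplification.

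On the irreducible hypersurface $\xx^U\xx^{B_U}=1$, the monomials $\xx^{J_S}$ and $\xx^{J_{S^c}}$ are reciprocal. For $k$ even, the terms for $S$ and $S^c$ therefore add up to $(-1)^{|S|}$, and the whole sum vanishes. On the hyperplane $y_U+y_{B_U}=0$ one has $y_{J_{S^c}}=-y_{J_S}$. For $k$ odd, the terms for $S$ and $S^c$ are then equal. Different complementary pairs have different poles, so the sum does not vanish.
\end{proof}

\section{Hyperplanes and contractions}\label{tools-section}

We use two operations to pass from $N_P$ to smaller posets. The first is restriction to a hyperplane $y_J=0$. For a crossing pair, let $L(J,K)$ be the subspace $y_J=y_K=0$.

\begin{lemma}\label{restriction}
Let $J$ be a connected ideal of $P$.
\begin{enumerate}
\item[(i)] The form $y_J$ does not divide $N_P$.
\item[(ii)] If $K$ crosses $J$, then exactly one irreducible factor of $N_P$, counted with multiplicity, vanishes on $L(J,K)$.
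\item[(iii)] Suppose $y_g$ divides $N_P$, where $g$ is neither constant on $J$ nor identically zero outside $J$. Then $g=\alpha\chi_J+\beta\chi_K$ with $\alpha,\beta\neq0$, for some $K$ crossing $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear extensions contributing a pole along $y_J=0$ are those that begin with $J$. Hence, modulo $y_J$,
\begin{equation}\label{residue}
N_P=\Psi_J\cdot\Phi_{P\setminus J}\cdot\prod_{K\in\Jconn(P),\,K\ne J}y_K,
\qquad
\Psi_J:=\sum_{w\in\LLL(J)}\prod_{i=1}^{|J|-1}\frac1{y_{w(1)}+\cdots+y_{w(i)}}.
\end{equation}
Evaluate $\Psi_J$ at the point $\sum(e_p-e_{p'})$, where the sum is over the edges $p\lessdot p'$ of $J$. There $y_J=0$, and $y_I>0$ for each nonempty ideal $I\subsetneq J$, because some edge of $J$ leaves $I$. So $\Psi_J\ne0$, which proves (i).

Call $y_g$ {\it mixed} if $g$ is neither constant on $J$ nor zero outside $J$. The function $\Psi_J$ involves only the variables in $J$, and $\Phi_{P\setminus J}$ only those outside $J$. So modulo $y_J$ neither has a mixed form in its numerator or denominator. The form $y_K$ is mixed exactly when $K$ crosses $J$, and in that case the only nonzero $\{0,1\}$-vectors in the span of $\chi_J,\chi_K$ are $\chi_J$ and $\chi_K$. Thus the mixed linear factors of \eqref{residue} are the $y_K$ with $K$ crossing $J$, each occurring once. This gives (ii) and (iii), where $\alpha\ne0$ by (i) applied to $K$.
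\end{proof}

Call the factor in (ii) the {\it owner} of the pair $\{J,K\}$.

\begin{lemma}\label{minimal}
If $\ell$ is a minimal element of $P$, then
$$
H_P|_{x_\ell=1}=H_{P-\ell}\prod_K(1-\xx^{K-\ell}),\qquad
N_P|_{y_\ell=0}=N_{P-\ell}\prod_Ky_{K-\ell},
$$
where $K$ runs through the connected ideals for which $K-\ell$ has at least two components.
\end{lemma}

\begin{proof}
Setting $x_\ell=1$ in $(1-x_\ell)F_P$ gives $F_{P-\ell}$, and setting $y_\ell=0$ in $y_\ell\Phi_P$ gives $\Phi_{P-\ell}$. The connected ideals $K\ne\{\ell\}$ not occurring in the products correspond bijectively to those of $P-\ell$, via $K\mapsto K-\ell$.
\end{proof}

The second operation is passage to a face of the cone of real $P$-partitions. The {\it constraints} defining this cone are $g(p)\ge g(p')$ for $p\lessdot p'$, and $g(p)\ge0$ for $p$ maximal. A constraint is {\it tight} at $g$ if it holds with equality. Call $g$ {\it strict} if no constraint is tight.

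\begin{definition}
The {\it pieces} of a real $P$-partition $g$ are the connected components of its level sets $g^{-1}(t)$ for $t>0$. The {\it contraction} $P/g$ is the set of pieces, with the order generated by the edges between them. A piece $X$ carries the variable $y_X$. The contraction is {\it proper} if $g$ is not strict, or equivalently if $|P/g|<n$. A function {\it lives on} $P/g$ if it is constant on each piece and vanishes where $g$ does. A set lives on $P/g$ if it is a union of pieces.
\end{definition}

The ideals of $P/g$ are the ideals of $P$ living on it, and connectedness means the same in both posets. Any ideal of $P$ is itself a contraction. For a set $E$ of edges, let $P/E$ be the contraction by $\sum_I\chi_I$, summed over the ideals $I$ that no edge of $E$ leaves. These $I$ are exactly the ideals living on $P/E$.

Given $Q=P/g$, put
$$
\phi:=\sum_{p\lessdot p',\ g(p)=g(p')}(e_p-e_{p'})+\sum_{g(p)=0}e_p.
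$$
Then $y_h(\phi)=0$ whenever $h$ lives on $Q$, while $y_I(\phi)>0$ for every ideal $I$ not living on $Q$. For a polynomial $A$, let $A_Q(\yy)$ be the leading coefficient in $T$ of $A(\yy+T\phi)$. This operation is multiplicative.

\begin{lemma}\label{contraction}
The polynomial $(N_P)_Q$ is a positive multiple of $N_Q$. If a crossing pair $\{J,K\}$ lives on $Q$, then an irreducible factor $A$ of $N_P$ owns it if and only if $A_Q$ vanishes on $L(J,K)$.
\end{lemma}

\begin{proof}
At most $|Q|$ nonempty initial segments of a linear extension $w$ live on $Q$. Equality holds when $w$ lists the pieces one after another, following a linear extension $v$ of $Q$, and then lists $g^{-1}(0)$. As $T\to\infty$, the term of such a $w$ in $\Phi_P(\yy+T\phi)$ is asymptotic to $c_wT^{|Q|-n}$ times the term of $v$ in $\Phi_Q$. All other terms are of lower order. Since $\phi$ sums to zero on each piece, the constant $c_w>0$ depends only on the orders that $w$ induces on the pieces and on $g^{-1}(0)$. Hence $\Phi_P(\yy+T\phi)\sim cT^{|Q|-n}\Phi_Q(\yy)$ with $c>0$, and the first assertion follows.

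The subspace $L(J,K)$ is stable under translation by $\phi$. So if $A$ is the owner, then $A_Q$ vanishes on it. By Lemma~\ref{restriction}(ii) applied to $Q$, this cannot also happen for another factor.
\end{proof}

\section{Linear factors}\label{linear-section}

By Proposition~\ref{block-product}, it suffices to prove Theorem~\ref{leading} for prime posets. We do so by induction.

\vskip.08in\noindent
{\sf Standing hypothesis for Sections~\ref{linear-section}--\ref{leading-section}.} The poset $P$ is prime, and Theorem~\ref{leading} holds for all posets with fewer elements.

\begin{proposition}\label{linear}
If $N_P$ has a linear factor, then $P$ is even. The factor is then proportional to $y_P+y_{B_P}$, and has multiplicity one.
\end{proposition}

\begin{proof}
Let $y_g$ divide $N_P$. We first show that $g(a)\ne0$ for every maximal element $a$. If $g(a)=0$, then $g$ lives on $P-a$, so $y_g$ divides $N_{P-a}$ by Lemma~\ref{contraction}. By induction $g$ is proportional to $\chi_U+\chi_{B_U}$ for a block $U$ of $P-a$. As $P$ is prime, some $v\notin U$ lies above part but not all of $U$. Lemma~\ref{restriction}(iii) applies to $J=P_{\le v}$, giving $g=\alpha\chi_J+\beta\chi_K$. Now $g(v)=0$ forces $v\in K$. Thus $J\subseteq K$, although $K$ crosses $J$, a contradiction.

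By Lemma~\ref{restriction}(i), $g$ is not constant. Since $P$ is connected, $g$ is nonconstant on $P_{\le a}$ for some maximal $a$. Lemma~\ref{restriction}(iii) gives
$$
g=\alpha\chi_{P_{\le a}}+\beta\chi_K,
$$
where $K$ must contain all the other maximal elements. So $g(a)=\alpha$, and $g=\beta$ at the other maximal elements. Put $B:=P_{\le a}\cap K=g^{-1}(\alpha+\beta)$.

Let $c\neq a$ be a maximal element such that $P_{\le c}$ meets $B$. Then $g$ is nonconstant on $P_{\le c}$. The same argument gives $g=\beta\chi_{P_{\le c}}+\alpha\chi_{K'}$, where $K'$ contains every maximal element but $c$. Hence $B=P_{\le c}\cap K'$. Thus $P_{\le c}$, like $P_{\le a}$, contains $B$ and meets the ideal below any other maximal element only within $B$. By connectivity this holds for every maximal $c$. So $B=B_P$, and the sets $D_j$ are disjoint. If there are at least three maximal elements, comparing the two expressions at a third one gives $\alpha=\beta$.

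Suppose a nonmaximal $p\notin B$ lies above an element of $B$. Lemma~\ref{restriction}(iii) then yields an ideal that crosses $P_{\le p}$ and contains all maximal elements of $P$. This is impossible, so $P$ is $k$-fold for some $k$.

If $k=2$, then $N_P=y_P+y_B$. If $k\ge3$, then $g=\alpha(\chi_P+\chi_B)$, and $k$ is even by Proposition~\ref{k-fold}. Finally, $y_P+y_B$ vanishes on $L(J_S,J_{S^c})$ for $S=\{1\}$, so it has multiplicity one by Lemma~\ref{restriction}(ii).
\end{proof}

\section{Simple pairs}\label{simple-section}

Call a crossing pair $\{J,K\}$ {\it simple} if $J\setminus K$ and $K\setminus J$ are both connected.

\begin{lemma}\label{simple-exists}
A connected poset $Q$ with at least two maximal elements is the union of a simple pair.
\end{lemma}

\begin{proof}
Fix a maximal element $a$. Let $K$ be maximal among the proper connected ideals containing $a$. Then $Q\setminus K$ is connected, since otherwise one of its components could be added to $K$. Let $J$ be maximal among the connected ideals that contain $Q\setminus K$ but not $a$; the ideal generated by $Q\setminus K$ is one such. Then $Q\setminus J$ is connected, since otherwise a component avoiding $a$ could be added to $J$. As $Q=J\cup K$ is connected, $J$ meets $K$. So $\{J,K\}$ is simple.
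\end{proof}

If $U$ is a $k$-fold block of a poset $Q$, with $k\ge4$ even, call the function $h=\chi_U+\chi_{B_U}$ and the form $y_h$ {\it exceptional in $Q$}. When Theorem~\ref{leading} holds for $Q$, each $N_{\bar U}$ has exactly one irreducible factor that is not exceptional. Call it the {\it main factor} of $U$.

\begin{lemma}\label{main-factor}
Assume that Theorem~\ref{leading} holds for $Q$.
\begin{enumerate}
\item[(i)] If an exceptional form $y_h$ vanishes on $L(J,K)$, then $h=\chi_J+\chi_K$.
\item[(ii)] Each simple pair is owned by the main factor of the block to which it belongs. Each main factor owns a simple pair.
\item[(iii)] The polynomial $N_Q$ is squarefree.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) one has $h=\alpha\chi_J+\beta\chi_K$. The values $\alpha,\beta,\alpha+\beta$ lie in $\{0,1,2\}$ and include both $1$ and $2$, so $\alpha=\beta=1$. The set $h^{-1}(1)$ has $k\ge4$ components, so such a pair is not simple.

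A pair belonging to $U$ is owned by a factor of $N_{\bar U}$, by Lemma~\ref{restriction}(ii) applied to $\bar U$. With Lemma~\ref{simple-exists}, this gives (ii). An exceptional form owns the pairs $\{J_S,J_{S^c}\}$ with $S$ and $S^c$ nonempty. So every irreducible factor owns a pair, and (iii) follows from Lemma~\ref{restriction}(ii).
\end{proof}

Lemmas~\ref{contraction} and \ref{main-factor} yield the following principle.
\begin{quote}
$(*)$ If two simple pairs of $P$ live on a proper contraction $Q$ and belong to the same block of $Q$, then they have the same owner in $N_P$.
\end{quote}

\begin{proposition}\label{linking}
If $P$ has at least four nonminimal elements, then all of its simple pairs have the same owner.
\end{proposition}

\begin{proof}
We first treat the pairs with union $P$, and then reduce to them.

\step{Step 1: Pairs with union $P$.}
Call a nonempty set $E$ of edges {\it harmless} if $P$ is the union of two proper ideals that no edge of $E$ leaves. Then $P/E$ is connected with at least two maximal elements, so some simple pair with union $P$ lives on it. For a harmless edge $e$, the simple pairs with union $P$ that live on $P/e$ have a common owner $A(e)$, by $(*)$. Moreover $A(e)=A(e')$ whenever $\{e,e'\}$ is harmless.

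Every simple pair $\{J,K\}$ with union $P$ lives on some $P/e$. Indeed, the contraction by $\chi_J+\chi_K$ has only two nonminimal elements, so it is proper, and any edge $e$ tight at $\chi_J+\chi_K$ will do. It remains to show that all the $A(e)$ agree.

If the edges of $E$ avoid two maximal elements $a,b$, then $E$ is harmless, as one sees from $P-a$ and $P-b$. Call an edge {\it low} if its upper end is not maximal. Let $m$ be the number of maximal elements of $P$.
\begin{enumerate}
\item[$\bullet$] If $m\ge4$, any two edges form a harmless set.
\item[$\bullet$] If $m=3$, a low edge exists, and it forms a harmless set with any edge.
\item[$\bullet$] If $m=2$, any two low edges form a harmless set. Let $a,b$ be the maximal elements, and let $e$ be a harmless edge $u\lessdot a$. Then $u\not<b$, since otherwise an ideal containing $b$ and not left by $e$ would be all of $P$. So $P\setminus\{u,a\}$ is an ideal. At least two elements are neither minimal nor maximal, so some low edge $e'$ has upper end different from $u$. The ideals $P\setminus\{u,a\}$ and $P-b$ show that $\{e,e'\}$ is harmless.
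\end{enumerate}
In each case all the $A(e)$ agree.

\step{Step 2: Pairs with union $W\ne P$.}
By $(*)$ applied to $Q=W$, all simple pairs with union $W$ have the same owner. We show that it also owns a simple pair with a larger union. The proposition then follows by downward induction on $|W|$.

Since $P$ is prime, some $v\notin W$ lies above part but not all of $W$. Put $W':=W\cup P_{\le v}$, a connected ideal with at least two maximal elements. It suffices to find a proper contraction $Q$ on which $W$ and $W'$ live, such that in $Q$
\begin{enumerate}
\item[(a)] $W$ has at least two maximal elements, and
\item[(b)] the piece of $v$ does not lie above all of $W$.
\end{enumerate}
In our choices, the pieces of $Q$ will have union $W'$. By (b), the only hanging ideal of $Q$ containing $W$ is then $W'$. By (a), (b) and Lemma~\ref{simple-exists}, there are simple pairs living on $Q$ with unions $W$ and $W'$, and $(*)$ applies to them.

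If $W'\ne P$, take $Q=W'$. If $W'=P$ and $|P\setminus W|\ge2$, take $Q=P/e$ for an edge $e$ of the connected set $P_{\le v}\setminus W$; the ideal $P_{\le v}$ lives on $Q$, giving (b).

Finally suppose $P=W\cup\{v\}$. Choose a maximal element $w$ of $W$ not below $v$, and a second maximal element $w'$ of $W$. As $W$ has at least three nonminimal elements, it has an edge $e$ whose upper end is neither $w$ nor $w'$. The ideals $W$, $W-w$, $W-w'$ and $P-w$ all live on $Q=P/e$, giving (a) and (b).
\end{proof}

\section{Factors that own no simple pair}\label{avoid-section}

Call a minimal element $\ell$ a {\it cut point} if $K-\ell$ has at least two components for some connected ideal $K$. Call the prime poset $P$ {\it reduced} if all of its minimal elements are cut points. In that case every minimal element has at least two upper covers. Furthermore, no two minimal elements have the same upper covers, since a path through one could then be rerouted through the other.

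\begin{lemma}\label{rigid}
Assume $P$ is reduced. Let $g:P\to\{0,1,2\}$ be a $P$-partition with $B:=g^{-1}(2)$ nonempty. Suppose $g^{-1}(1)$ has components $D_1,\ldots,D_k$, with $k\ge4$, each joined by an edge to every component of $B$. If $g$ is exceptional in every proper contraction on which it lives, then at most one constraint is tight at $g$.
\end{lemma}

\begin{proof}
Let $U$ be the support of $g$. If $g$ is exceptional in a contraction, then in that contraction
\begin{enumerate}
\item[(E1)] $U$ is hanging, and
\item[(E2)] an element of value $1$ lying above some element of value $2$ is maximal in $U$, and lies above all elements of value $2$.
\end{enumerate}
In each of the first three cases below we perturb $g$, using a small $\eps>0$, to a real $P$-partition $g'$ such that (E1) or (E2) fails in $P/g'$. Since $g$ lives on $P/g'$, the hypothesis forces $g'$ to be strict.

\step{Case 1:} Some $p\in D_j$ lies above an element of $B$, and $D_j\not\subseteq P_{\le p}$.

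Let $X$ be a component of $D_j\setminus P_{\le p}$. The set $D_j\setminus X$ is connected, because every other component is adjacent to the connected set $D_j\cap P_{\le p}$. Put $g':=g+\eps\chi_{D_j\setminus X}$. The piece $D_j\setminus X$ lies below the piece $X$, so it violates (E2). Hence $g'$ is strict, and the only constraint tight at $g$ is the edge between these two singletons.

From now on we may assume that each $D_j$ has a greatest element $a_j$, and that no other element of $D_j$ lies above an element of $B$.

\step{Case 2:} Some $a_j$ does not lie above all of $B$.

Choose $b$ maximal in $B$ with $b\not<a_j$, and put $g':=g+\eps\chi_{B-b}$. The piece $D_j$ is not above the piece $\{b\}$, so (E2) fails and $g'$ is strict. Thus $U=P$, each $D_i$ is $\{a_i\}$, and $B-b$ is an antichain. The constraints tight at $g$ are the edges $\ell\lessdot b$.

Suppose there are two of them. Their lower ends are minimal elements with different upper covers, so one of them, say $\ell$, is not below some $a_i$. Let $e$ be the edge $\ell\lessdot b$. Both $g$ and the ideal $P\setminus P_{\ge\ell}$ live on $P/e$. Hence $a_i$ violates (E2) in this proper contraction, a contradiction.

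\step{Case 3:} Every $a_j$ lies above all of $B$, but $U$ is not hanging.

Choose $v\notin U$ above part but not all of $U$, and $j$ with $a_j\not<v$. Put
$$
g':=g+\eps\chi_{P_{\le v}\setminus U}+\eps\chi_{D_j-a_j}.
$$
The piece $P_{\le v}\setminus U$ lies above part of $U$ but not above $\{a_j\}$, so (E1) fails and $g'$ is strict. Thus $P=U\cup\{v\}$, the sets $B$ and $D_j-a_j$ are antichains, and $D_i=\{a_i\}$ for $i\ne j$. If $D_j=\{a_j\}$, then only the constraint $g(v)\ge0$ is tight.

Otherwise pick $u\in D_j-a_j$. It is minimal, and its upper covers must be $a_j$ and $v$. If $a_i\not<v$ for some $i\ne j$, the argument above with $i$ in place of $j$ would give $D_j=\{a_j\}$. So $a_j$ and $v$ are the only maximal elements of $P$. Since $u$ is a cut point, $K-u$ is disconnected for some connected ideal $K$. This $K$ contains both upper covers of $u$, so $K=P$. But $P-u$ is the union of the connected sets $P_{\le a_j}-u$ and $P_{\le v}-u$, which both contain $B$. This is a contradiction.

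\step{Case 4:} Every $a_j$ lies above all of $B$, and $U$ is hanging.

As $P$ is prime, $U=P$. The components of $P\setminus\{a_1,\ldots,a_k\}$ are hanging, hence singletons. No minimal element has only one upper cover, so $D_j=\{a_j\}$ for all $j$. Thus $g$ is strict.
\end{proof}

\begin{proposition}\label{avoid}
If $P$ is reduced, then every irreducible factor $A$ of $N_P$ with $\deg A\ge2$ owns a simple pair.
\end{proposition}

\begin{proof}
Suppose $A$ owns no simple pair. We derive incompatible lower and upper bounds for its degree.

\step{Step 1: The lower bound.}
Let $Q$ be any proper contraction. By Lemmas~\ref{contraction} and \ref{main-factor}(ii), $A_Q$ is a scalar times a product of forms exceptional in $Q$. Suppose that $y_g$ is one of these, coming from a $k$-fold block. We claim that
\begin{equation}\label{claim}
\begin{aligned}
&\text{exactly one constraint of $P$ is tight at $g$,}\\
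&\text{$P$ has at most $k+1$ maximal elements, and }\deg A\ge2^{k-1}-1.
\end{aligned}
\end{equation}

For $S$ and $S^c$ nonempty, one has $g=\chi_{J_S}+\chi_{J_{S^c}}$. So $A$ owns all the pairs $\{J_S,J_{S^c}\}$, by Lemma~\ref{contraction}. Let $Q'$ be any proper contraction on which $g$ lives. These pairs live on $Q'$ too, so an exceptional form dividing $A_{Q'}$ vanishes on $L(J_S,J_{S^c})$. By Lemma~\ref{main-factor}(i) that form is $y_g$. Thus $g$ is exceptional in $Q'$, and Lemma~\ref{rigid} applies. Since $g$ lives on the proper contraction $Q$, exactly one constraint is tight at $g$.

It follows that all but at most one of the maximal elements of $P$ remain maximal in $P/g$, as singleton pieces. As $P/g$ has $k$ maximal elements, $P$ has at most $k+1$.

Finally, $A$ is irreducible and nonlinear, so its restriction to $y_g=0$ is nonzero. This restriction vanishes on the $2^{k-1}-1$ distinct hyperplanes $L(J_S,J_{S^c})$ of that space. This proves \eqref{claim}.

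\step{Step 2: Restriction to a hyperplane.}
Fix a minimal element $\ell$, and put $\tilde A:=A|_{y_\ell=0}$. It has the same degree as $A$. By Lemma~\ref{minimal}, it divides
\begin{equation}\label{restricted}
N_{P-\ell}\prod_Ky_{K-\ell}.
\end{equation}
This product is squarefree, by Lemma~\ref{main-factor}(iii) and because the linear factors of $N_{P-\ell}$ have two different nonzero coefficients.

No main factor of $N_{P-\ell}$ divides $\tilde A$. Indeed, such a factor owns a simple pair $\{J',K'\}$ of $P-\ell$. It is the only factor of \eqref{restricted} vanishing on $L(J',K')$, since no disconnected set has its indicator function in the span of $\chi_{J'},\chi_{K'}$. The ideals of $P$ generated by $J'$ and $K'$ again form a simple pair. (If $\ell$ lies in only one of them, it has an upper cover in the corresponding difference.) The owner of this pair is not $A$, and its restriction to $y_\ell=0$ vanishes on $L(J',K')$. So the main factor in question divides that restriction, and not $\tilde A$.

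Therefore $\tilde A$ is a product of distinct forms $y_h$, where each $h$ is either some $\chi_{K-\ell}$ or exceptional in $P-\ell$.

Given such an $h$, extend it to a $P$-partition $h^+$ by $h^+(\ell)=3$. The constraints of $P$ tight at $h^+$ are the constraints of $P-\ell$ tight at $h$. Suppose there is at least one, and put $Q=P/h^+$. Translation by the corresponding vector $\phi$ fixes $y_\ell$ and $y_h$. So $y_h$ divides $A_Q|_{y_\ell=0}$, and $A_Q$ is not constant. Hence some exceptional $y_g$ divides $A_Q$. Every constraint tight at $h^+$ is tight at $g$. We conclude:
\begin{quote}
$(**)$ At most one constraint is tight at $h$. If there is one, then \eqref{claim} holds for some $k\ge4$.
\end{quote}

\step{Step 3: The upper bound.}
Suppose that one factor $y_h$ of $\tilde A$ is exceptional, coming from a block $U$ of $P-\ell$. If there were two such factors, we could name them so that the other block $U'$ is disjoint from $U$ or properly contained in it. Then $h$ would be constant on $U'$, which has at least four edges, contradicting $(**)$.

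Nor can a factor $y_{K-\ell}$ occur alongside $y_h$. To see this, let $b$ be maximal in $B_U$, so that $b$ is covered by each of the at least four maximal elements $a_j$ of $U$. If $a_j\in K$, the edge $b\lessdot a_j$ is tight at $\chi_{K-\ell}$. If $a_j\notin K$, a constraint bounding the value at $a_j$ from below is tight. This gives at least four tight constraints, contradicting $(**)$. So $\tilde A$ would be linear, which it is not.

Hence all factors of $\tilde A$ have the form $y_{K-\ell}$. Each element outside $K$ contributes a tight constraint. By $(**)$, either $K=P$, or $K=P-v$ with $v$ maximal. Since $\deg\tilde A\ge2$, the second kind occurs, so \eqref{claim} holds for some $k\ge4$. Counting the possible $K$ gives
$$
2^{k-1}-1\le\deg A\le1+(k+1),
$$
which is false for $k\ge4$.
\end{proof}

\section{Proof of Theorem~\ref{leading}}\label{leading-section}

It is enough to show that $N_P$ has at most one nonlinear irreducible factor, counted with multiplicity. Indeed, Propositions~\ref{k-fold} and \ref{linear} describe the linear factors. The degree of $N_P$ is positive, and equals $2^k-k-1$ when $P$ is $k$-fold, so a nonlinear factor is present unless $P$ is $2$-fold.

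\step{Case 1:} $P$ is not reduced.

Let $\ell$ be a minimal element that is not a cut point. Then $P-\ell$ is connected, and has the same maximal elements as $P$. We claim that it is prime. Suppose $U$ is a hanging ideal of $P-\ell$ with $1<|U|<n-1$, and let $U'$ be the ideal of $P$ that it generates. As $P$ is prime, some $v\notin U'$ lies above part but not all of $U'$. That part can only be $\{\ell\}$. Then removing $\ell$ disconnects the connected ideal $U'\cup P_{\le v}$, a contradiction.

By Lemma~\ref{minimal}, $N_P|_{y_\ell=0}=N_{P-\ell}$. By induction this is irreducible, or is a linear form times an irreducible. Restriction preserves the degree of each factor, so $N_P$ cannot have two nonlinear factors.

\step{Case 2:} $P$ has at most three nonminimal elements.

A nonprincipal connected ideal is generated by at least two nonminimal elements, so $\deg N_P\le4$. We need only exclude that $N_P$ is a product of two quadrics. In degree $4$, the nonminimal elements form an antichain $\{a,b,c\}$, and any two of them have a common lower bound. For $S\subseteq\{a,b,c\}$, let $\rho_S$ be the sum of the variables in the ideal generated by $S$. In the Laplace transform, integrate out the minimal elements and split according to the order of the values at $a,b,c$. This gives
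$$
N_P=(\rho_a+\rho_b)\rho_c\rho_{ac}\rho_{bc}+(\rho_a+\rho_c)\rho_b\rho_{ab}\rho_{bc}+(\rho_b+\rho_c)\rho_a\rho_{ab}\rho_{ac}.
$$

Specialize as follows. If $a,b,c$ have a common lower bound, give one such element the weight $s$. Otherwise give weight $s$ to one common lower bound of each pair. Give the remaining minimal elements weight $0$. Then $\rho_a,\rho_b,\rho_c,s$ are independent variables, with $\rho_{ab}=\rho_a+\rho_b-s$ and likewise for the other pairs. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\rho_a,\rho_b,\rho_c$, and put $\sigma:=e_1-s$. The quartic becomes
$$
2e_2\sigma^2-(e_1e_2+3e_3)\sigma+2e_1e_3.
$$
Suppose this is a product of two quadrics. If both involve $\sigma$, then $e_2$ is a product of linear forms. If one does not, then $e_2$ divides $e_1e_3$. Both conclusions are false, as $e_2$ is an irreducible quadric.

\step{Case 3:} $P$ is reduced and has at least four nonminimal elements.

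By Proposition~\ref{avoid}, every nonlinear irreducible factor owns a simple pair. By Proposition~\ref{linking}, all simple pairs have the same owner. It has multiplicity one by Lemma~\ref{restriction}(ii). \qed

\section{Proofs of Theorem~\ref{main} and its corollaries}\label{main-section}

To pass from $N_P$ back to $H_P$, we need to know that no factor is lost on taking lowest components.

\begin{lemma}\label{vanishing}
For any poset $P$, every nonconstant factor of $H_P$ in $\CC[\xx]$ vanishes at $(1,\ldots,1)$.
\end{lemma}

\begin{proof}
Stanley's reciprocity theorem \cite[\S3.15]{EC1} says that
$$
F_P(x_1^{-1},\ldots,x_n^{-1})=(-1)^nx_1\cdots x_n\sum_f\xx^f,
$$
summed over the strictly order-reversing maps $f:P\to\NN$. If $a$ is maximal, some such $f$ vanishes at $a$. So the rational function $F_P$ has degree $-1$ in $x_a$.

Now induct on $n$, noting that $H_P=1$ for $n\le1$. Choose distinct elements $\ell$ minimal and $a$ maximal. Let $A$ be a factor of $H_P$ with $A(1,\ldots,1)\ne0$. By Lemma~\ref{minimal} and induction, every irreducible factor of $H_P|_{x_\ell=1}$ vanishes at $(1,\ldots,1)$. Hence $A|_{x_\ell=1}$ is constant.

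Both $F_P$ and $F_{P-\ell}$ have degree $-1$ in $x_a$. So setting $x_\ell=1$ does not lower the degree in $x_a$ of $H_P$, and hence not that of any factor. Thus $A$ does not involve $x_a$. It therefore divides $H_P|_{x_a=0}=H_{P-a}$, and is constant by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Formula \eqref{main-formula} and the fact that $M_U$ lies in $\ZZ[\xx]$ follow from Propositions~\ref{block-product} and \ref{k-fold}. The binomials displayed are irreducible, since each has constant term $1$ and is of degree one in some variable.

Let $U$ be a block that is not $2$-fold. By Theorem~\ref{leading}, the lowest component of $M_U(e^{-\yy})$ is irreducible, of degree $d_U\ge2$. By Lemma~\ref{vanishing}, a nontrivial factorization of $M_U$ would give one of this component. So $M_U$ is irreducible. The factors are pairwise non-proportional because their lowest components are, by Lemmas~\ref{restriction}(i) and \ref{main-factor}(iii).
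\end{proof}

\begin{proof}[Proof of Corollary~\ref{q-formula}]
Combine \eqref{main-formula} and \eqref{maj}. The powers of $1-q$ cancel, because the number of even blocks plus the sum of the $d_U$ equals $\deg N_P=|\Jconn(P)|-n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{converse}]
If (ii) holds, then by Proposition~\ref{block-product} the crossing pairs are the pairs $\{P_{\le a_1},P_{\le a_2}\}$, one for each block. No ideal lies in two of them, so (i) holds. Next, (i) implies (iii) by \eqref{FR-formula}. It also implies (iv), since hanging chains preserves the class of forests with duplications.

By Theorem~\ref{leading}, (ii) holds whenever $N_P$ is a product of linear forms. This is clearly so under (iii), and it remains to prove it under (iv).

Hanging a chain of $m_p-1$ elements below each $p$ gives a poset $P'$ with
$$
F_{P'}(q,\ldots,q)=F_P(q^{m_1},\ldots,q^{m_n})\Big/\prod_p\prod_{i=1}^{m_p-1}(1-q^i).
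$$
So under (iv), the polynomial $H_P(q^{m_1},\ldots,q^{m_n})$ has all its zeros on the unit circle. Its constant term is $1$, so its Mahler measure is $1$.

Take $m_p=r^{p-1}$ and let $r\to\infty$. Lawton's theorem \cite{Lawton} says that these measures converge to the Mahler measure of $H_P$, that is, the geometric mean of $|H_P|$ on the unit torus. This measure is therefore $1$. Boyd's theorem \cite{Boyd} says that an integer polynomial of measure $1$ is, up to sign and a monomial, a product of cyclotomic polynomials evaluated at Laurent monomials. The lowest component of each such factor is constant or linear. Hence $N_P$ is a product of linear forms.
\end{proof}

\section{Other questions}\label{questions-section}

Theorem~\ref{main} treats the variables as independent. It makes no claim about irreducibility after they are specialized, and the hook formulas for $d$-complete posets show that further splitting can then occur.

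\begin{problem}
For a prime poset $P$, determine the linear subspaces on which $N_P$ restricts to a nonzero product of linear forms.
\end{problem}

For an arbitrary labelling, Stanley's $P$-partitions satisfy some strict inequalities. Their generating function has the same lowest-order term $\Phi_P$. So, whatever the labelling, it can be a monomial times a quotient of products of binomials only if $P$ is a forest with duplications. However, the proof of Proposition~\ref{block-product} does not carry over.

\begin{problem}
Factor the generating function of an arbitrarily labelled poset into irreducibles.
\end{problem}

\end{document}
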